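\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\im}{\operatorname{Im}}

\title[The weak half-plane property on eight elements]{Matroids on Eight Elements with the Weak Half-plane Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the supports of all homogeneous multiaffine polynomials with the half-plane property in at most $8$ variables. They are the matroids that are representable over the quaternions, together with the V\'amos matroid and two of its relatives. Equivalently, they are described by $35$ excluded minors. We also settle the case of rank $3$ on $9$ elements, where five more excluded minors appear.
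\end{abstract}
\maketitle

\section{Introduction}
A polynomial has the \emph{half-plane property} if it has no zero whose coordinates all have positive real part. Choe, Oxley, Sokal and Wagner \cite{COSW} proved that if such a polynomial is homogeneous and multiaffine, then its monomials are the bases of a matroid. They asked which matroids arise in this way. These matroids are said to have the \emph{weak half-plane property}, and they have the \emph{half-plane property} if all coefficients can be chosen equal to one. Kummer and Sert \cite{KSe} classified the matroids with the half-plane property on at most $8$ elements, where there are $32$ excluded minors, and those of rank $3$ on $9$ elements.

In this paper we drop the condition on the coefficients and solve the classification problem in the same range. Our main result, Theorem~\ref{thm:main}, says that a matroid on at most $8$ elements has the weak half-plane property if and only if it is representable over the quaternions or is one of three exceptions. The exceptions are the V\'amos matroid and two matroids obtained from it by adding one or two circuit-hyperplanes. There are exactly $35$ excluded minors on at most $8$ elements. In rank $3$ on $9$ elements there is no exception, and there are exactly five excluded minors (Theorem~\ref{thm:nine}). Rank $4$ on $9$ elements remains open for both properties.

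The weak half-plane property was known for matroids representable over $\CC$ \cite{COSW} or over the quaternions \cite{AB}, and for the V\'amos matroid \cite{WW}. To our knowledge, only five of the above $40$ excluded minors had been found before. These are the Fano matroid $F_7$ and its dual, due to Br\"and\'en \cite{B07}, the matroids $T_8$ and $R_9$, due to Br\"and\'en and Gonz\'alez D'Le\'on \cite{BG}, and the relaxation $P_1$ of $P_8$, due to Kummer and Sawall \cite{KSa}.

The tests in \cite{KSe} examine one polynomial for each matroid, whereas we have to control all choices of coefficients. As in \cite{B07,BG,KSa}, we begin with the multiplicative relations that the coefficients must satisfy. We add a linear relation for three concurrent lines in Section~\ref{sec:tools}. In Section~\ref{sec:vamos} we attach a quadratic function on the $4$-cube to each candidate polynomial, which lets us treat all $39$ V\'amos-like matroids at once. The only computer result on which the two classifications depend is the list of non-representable matroids of Mayhew and Royle \cite{MR}.

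\section{The weak half-plane property}\label{sec:tools}
We follow \cite{Ox} for matroid terminology. A polynomial is \emph{stable} if it has no zero whose coordinates all have positive imaginary part. For homogeneous polynomials this is the same as the half-plane property.

\begin{Def}
A \emph{stable polynomial for} a matroid $M$ on $E$ is a stable polynomial $f=\sum_B[B]\,x^B$, where $B$ runs over the bases of $M$ and all coefficients $[B]$ are positive. We put $[B]=0$ for non-bases, and we write $[12j]$ for $[\{1,2,j\}]$ and $[Jj]$ for $[J\cup\{j\}]$.
\end{Def}

The nonzero coefficients of a homogeneous stable polynomial have the same phase \cite[Thm.~6.1]{COSW}. Thus $M$ has the weak half-plane property if and only if there is a stable polynomial for $M$. We may \emph{rescale} the variables by positive numbers. Differentiating and setting variables to zero gives stable polynomials for the minors of $M$, and the coefficients $[E\setminus B]$ give one for $M^*$ \cite[\S4]{COSW}.

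\begin{thm}[Thm.~5.6 in \cite{B07}]\label{thm:ray}
If $f$ is real, multiaffine and stable, then every Rayleigh difference $\Delta_{xy}f=\partial_xf\cdot\partial_yf-f\cdot\partial_x\partial_yf$ is nonnegative at all real points.
\end{thm}

\begin{thm}[Amini--Br\"and\'en \cite{AB}]\label{thm:quat}
Every matroid that is representable over the quaternions $\HH$ has the weak half-plane property.
\end{thm}

If the vectors $v_e$ represent the matroid, one can take the Moore determinant of $\sum_ex_ev_ev_e^*$. The next lemma is a special case of a relation from \cite{B07}.

\begin{lem}\label{lem:prod}
Let $C$ be a circuit-hyperplane of $M$. For every stable polynomial for $M$, the matrix $([Jj])$ has rank one, where $J$ runs over the subsets of $C$ of size $|C|-1$ and $j$ over $E\setminus C$.
\end{lem}

\begin{proof}
Take $i,i'\in C$ and $j,j'\notin C$. Contract $C\setminus\{i,i'\}$ and restrict to these four elements. The polynomial becomes $x_i\ell+x_{i'}\ell'+cx_jx_{j'}$ with linear forms $\ell,\ell'$ in $x_j,x_{j'}$. Its Rayleigh difference $\ell\ell'$ is nonnegative, so $\ell$ and $\ell'$ are proportional.
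\end{proof}

\begin{lem}\label{lem:three}
Consider a stable polynomial for a simple matroid of rank $3$, and three distinct three-point lines $\{t,x_i,y_i\}$, $i=1,2,3$. Let $\rho_i=[tx_iv]/[ty_iv]$, where $v$ is any element off the $i$th line. Then
\[
 \sum_T\,[T]\prod_{i:\,y_i\in T}(-\rho_i)=0,
\]
where $T$ runs over the eight transversals of the pairs $\{x_i,y_i\}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:prod} the number $\rho_i$ does not depend on $v$. Restrict to the seven elements, name the variables after them, and rescale $y_i$ so that $\rho_i=1$. The coefficient of $t$ is then a quadratic form in the sums $x_i+y_i$. Substituting $x_i=\tau+\xi_i$ and $y_i=\tau-\xi_i$ gives
\[
 c_3\tau^3+(c_2(\xi)+\kappa t)\tau^2+c_1(\xi)\tau+c_0(\xi)\qquad\text{with }c_3,\kappa>0.
\]
For real $\xi$ and $t$ this polynomial in $\tau$ has only real zeros. Hence $c_1^2\geq2c_0(c_2+\kappa t)$ for all real $t$, and $c_0$ vanishes identically. The sum in the statement is the coefficient of $\xi_1\xi_2\xi_3$ in $c_0$.
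\end{proof}

\begin{ex}\label{ex:fano}
In $F_7$ the four transversals of one sign are lines and the other four are bases. We recover the result of \cite{B07} that $F_7$ and $F_7^*$ do not have the weak half-plane property.
\end{ex}

To prove stability we use a variant of criteria from \cite{WW} and \cite{KPV}.

\begin{lem}\label{lem:suff}
Let $f$ be homogeneous and multiaffine with nonnegative coefficients. Suppose that $g=\partial_yf$ is stable, irreducible and depends on $x$. If $\Delta_{xy}f\geq0$ at all real points, then $f$ is stable.
\end{lem}

\begin{proof}
Write $f=yg+h$ and $A=\partial_xg$. At real zeros of $g$ we have $Ah=-\Delta_{xy}f\leq0$. Restrict $g,h,A$ to a line $v+\zeta e$, where $v$ and $e$ are generic real vectors and $e$ is positive. The zeros $\zeta_k$ of $g$ are real and simple, and they are not zeros of $A$. As $g$ is stable, we have $\im(A/g)\leq0$ for $\im\zeta>0$, so $A/g$ has positive residues. Therefore
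\[
 h/g=\kappa\zeta+\kappa'+\sum_k\frac{r_k}{\zeta-\zeta_k}\qquad\text{with }\kappa\geq0,\ \kappa'\in\RR,\ r_k\leq0.
\]
Thus $\im(h/g)\geq0$ for $\im\zeta>0$. By continuity this holds whenever all variables lie in the upper half-plane, and then $f=g\cdot(y+h/g)\neq0$.
\end{proof}

\section{Spikes and V\'amos-like matroids}\label{sec:vamos}
Let $E$ consist of four disjoint \emph{legs} $E_i=\{x_i,y_i\}$. We name the variables after the elements and put $s_i=x_i+y_i$. The letters $i,j,k,l$ denote distinct indices. We identify a transversal $T$ of the legs with the vertex of $\{0,1\}^4$ that has $T_i=1$ exactly when $y_i\in T$.

\begin{Def}
Let $\cS$ be a set of pairwise non-adjacent vertices of the $4$-cube. The \emph{spike} $\Sp(\cS)$ is the sparse paving matroid of rank $4$ whose circuit-hyperplanes are the six sets $E_i\cup E_j$ and the members of $\cS$. Relaxing $E_3\cup E_4$ gives the \emph{V\'amos-like} matroid $V(\cS)$.
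\end{Def}

A $4$-set that is neither a transversal nor a union of legs shares three elements with one of the five sets $E_i\cup E_j\neq E_3\cup E_4$. So the $V(\cS)$ are exactly the V\'amos-like matroids on $8$ elements in the sense of \cite{KSe}. The V\'amos matroid is $V(\emptyset)$.

Let $b\in\RR[\lambda_1,\dots,\lambda_4]$ be the sum of $\sum_i\alpha_i\lambda_i^2$ and a multiaffine polynomial. It is determined by the $\alpha_i$ and its values at the vertices, which can be arbitrary. Define
\[
 f_{b,\epsilon}=\sum_Tb(T)\,x^T+\sum_i\alpha_ix_iy_i(s_js_k+s_js_l+s_ks_l)+\epsilon\alpha_3\alpha_4x_3y_3x_4y_4,
\]
where $x^T$ is the product of the variables in the transversal $T$.

\begin{ex}\label{ex:spike}
Let $z=t_1+\dots+t_4+\sum_ia_i\lambda_i$ be an affine function. Let $n_1,n_2,n_3$ be the unit vectors of $3$-space and $n_4=-n_1-n_2-n_3$. Assign the vector $(t_i,n_i)$ to $x_i$ and $(t_i+a_i,n_i)$ to $y_i$. Up to sign, the determinant is $z(T)$ for a transversal $T$, zero for a union of legs, and $a_i$ for any other $4$-set containing $E_i$. If all $a_i\neq0$, these vectors represent $\Sp(\{T:z(T)=0\})$.

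Over $\RR$, add the vector $(1,0,0,0)$ with a variable $t$, and put $h=\sum_{j<k<l}s_js_ks_l$. By the Cauchy--Binet formula, $f_{z^2,0}+th$ is the determinant of a pencil of positive semidefinite matrices. So it is stable, that is, $\im(f_{z^2,0}/h)\geq0$ when all variables lie in the upper half-plane. Since $f_{b,0}$ is linear in $b$, it follows that $f_{b,0}$ is stable whenever $b\neq0$ is a sum of squares of affine functions.
\end{ex}

\begin{lem}\label{lem:normal}
After rescaling, every stable polynomial $f$ for $\Sp(\cS)$ or $V(\cS)$ equals some $f_{b,\epsilon}$ with all $\alpha_i>0$, where $\epsilon=0$ or $\epsilon>0$ respectively.
\end{lem}

\begin{proof}
Let $P=\{i,k\}\neq\{3,4\}$. By Lemma~\ref{lem:prod}, the terms of $f$ with three variables in $E_i\cup E_k$ add up to
\[
 (x_iy_i\ell_k^P+x_ky_k\ell_i^P)(\ell_j^P+\ell_l^P),
\]
where $\ell_m^P$ is a linear form in $x_m,y_m$ with positive coefficients. If two such pairs $P,P'$ share one index and $m$ lies in exactly one of them, then the common terms show that $\ell_m^P$ and $\ell_m^{P'}$ are proportional. For fixed $m$ this condition joins the six pairs in a hexagon, which stays connected without $\{3,4\}$. So we can rescale to make every $\ell_m^P$ a multiple of $s_m$.

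The terms in question are now $m_{ij}x_iy_is_ks_l$, and $m_{ij}m_{kl}=m_{il}m_{kj}$ for $\{i,k\}\neq\{3,4\}$. Put $\beta_j=m_{1j}$ for $j\neq1$. The relations for the pairs $\{1,i\}$ give $m_{ij}=\gamma_i\beta_j$ for $j\neq1$ and suitable $\gamma_i$. Those for $\{2,3\}$ and $\{2,4\}$ show that $\beta_1=m_{i1}/\gamma_i$ does not depend on $i$. Multiplying both variables of each $E_j$ by $\beta_j$ makes $m_{ij}$ independent of $j$.
\end{proof}

We now compute one Rayleigh difference of $f=f_{b,\epsilon}$, assuming $\alpha_1>0$. Where all $s_i\neq0$, we use the coordinates $\lambda_i=y_i/s_i$ and $w_i=1/s_i$. Put
\begin{gather*}
 p_i=\alpha_i\lambda_i(1-\lambda_i),\qquad u_i=p_i/w_i,\qquad U=u_2+u_3+u_4,\qquad W=w_2+w_3+w_4,\\
 Z=UW,\qquad G=Ww_2u_3u_4.
\end{gather*}
The polynomial $b+\sum_ip_i$ is multiaffine and agrees with $b$ at the vertices. Hence
\[
 \frac{f}{s_2s_3s_4}=\alpha_1Wx_1y_1+(Z+b|_{\lambda_1=0})x_1+(Z+b|_{\lambda_1=1})y_1+U+\epsilon w_2u_3u_4.
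\]
Write $b=\alpha_1(\lambda_1-\mu)^2+\beta$ with $\mu,\beta\in\RR[\lambda_2,\lambda_3,\lambda_4]$, and put $q=\alpha_1\mu(1-\mu)-\beta$. We obtain
\begin{equation}\label{eq:delta}
 \frac{\Delta_{x_1y_1}f}{(s_2s_3s_4)^2}=(Z-q)^2+\alpha_1(\beta-\epsilon G).
\end{equation}

\begin{prop}\label{prop:nec}
Let $f_{b,\epsilon}$ be a stable polynomial for $\Sp(\cS)$ or $V(\cS)$. Then
\begin{equation}\label{eq:nec}
 b+\epsilon p_ip_j\geq0\text{ on }\RR^4\qquad\text{for }\{i,j\}=\{1,3\},\{2,3\},\{3,4\}.
\end{equation}
Moreover $b$ has degree two, and $b$ and its gradient vanish on the affine hull $\Lambda$ of $\cS$.
\end{prop}

\begin{proof}
Fix $\lambda$ such that $p_2,p_3,p_4$ are distinct and nonzero, and let $\theta$ be a real parameter. For $(w_2,w_3,w_4)=(1,\theta,-1)$ we have
\[
 G=-p_3p_4,\qquad Z=p_3+\theta(p_2-p_4).
\]
For $w_2=p_2/\theta$, $w_4=p_4$ and $w_3=-(w_2+w_4)/(1+\theta)$ we have $W=-\theta w_3$ and
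\[
 G=-p_2p_3,\qquad Z=p_2+\theta(p_4-p_3).
\]
In both cases all but finitely many $\theta$ are admissible, so we can let $Z$ tend to $q$. As $b\geq\beta$, Theorem~\ref{thm:ray} and \eqref{eq:delta} give \eqref{eq:nec} at $\lambda$ for $\{3,4\}$ and $\{2,3\}$. It extends to all $\lambda$ by continuity, and to $\{1,3\}$ by exchanging the first two legs.

By \eqref{eq:nec}, the restriction of $b$ to $\lambda_i=0$ or $\lambda_i=1$ is nonnegative for every $i$. It has degree at most three, so its cubic term vanishes. Hence $b$ has no terms of degree three or four. At $T\in\cS$ we have $b(T)=0$, and $p_3p_4$ vanishes to second order. So \eqref{eq:nec} forces $\nabla b(T)=0$. Since $\nabla b$ is affine, it vanishes on $\Lambda$, and then so does $b$.
\end{proof}

\begin{cor}\label{cor:spike}
The spike $\Sp(\cS)$ has the weak half-plane property if and only if it is representable over $\RR$. In particular, the spikes
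\[
 T_8=\Sp(\{0000,1110,1101,1011,0111\}),\qquad Z_8=\Sp(\{0000,1100,1011,0111\})
\]
do not have the weak half-plane property.
\end{cor}

\begin{proof}
Let $f_{b,0}$ be a stable polynomial for $\Sp(\cS)$. Since $b$ vanishes on $\Lambda$, this space contains no vertex outside $\cS$. As all $\alpha_i>0$, it contains no line parallel to an axis. So Example~\ref{ex:spike} applies to a generic affine function vanishing on $\Lambda$. The converse is Theorem~\ref{thm:quat}. For $T_8$ and $Z_8$ the space $\Lambda$ contains the first axis.
\end{proof}

To construct stable polynomials with $\epsilon>0$ we need an upper bound for $G$. Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of $p_2,p_3,p_4$, and let $R=Z-\sigma_1$.

\begin{lem}\label{lem:bound}
Let $m\geq0$. If $p_ip_j\geq-m$ for $2\leq i<j\leq4$ and $R^2\leq3\max(\sigma_2,0)+m$, then $G\leq16m$.
\end{lem}

\begin{proof}
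Put $X=u_3(w_2+w_4)$ and $Y=u_4(w_2+w_3)$. Then $R=X+Y+u_2(w_3+w_4)$, and one checks that
\[
 XY=G+p_3p_4,\qquad (G+p_2p_4)X+(G+p_2p_3)Y=GR-2\sigma_3.
\]
Therefore $(GR-2\sigma_3)^2\geq4(G+p_2p_3)(G+p_2p_4)(G+p_3p_4)$. Suppose that $G>16m$. Expanding and dividing by $G$ gives
\[
 \Phi:=4G^2+(4\sigma_2-R^2)G+4\sigma_3(\sigma_1+R)\leq0.
\]

Assume first that the three products $p_ip_j$ are nonnegative. If $\sigma_3\neq0$, then $0<\sigma_3/\sigma_1\leq\sigma_2/9$. Together with $\sigma_1^2\geq3\sigma_2$ this gives
\[
 \sigma_3(\sigma_1+R)\geq\frac{\sigma_3}{\sigma_1}\cdot\frac{\sigma_1^2-R^2}{2}\geq-\frac{m\sigma_2}{18}.
\]
The resulting bound also holds for $\sigma_3=0$. So $\Phi\geq G(4G-m)+\sigma_2(G-2m/9)>0$, a contradiction.

Otherwise one product $N$ is nonnegative and the other two lie in $[-m,0]$. Then
\[
 \sigma_2\geq N-2m,\qquad R^2\leq3N+m,\qquad \sigma_1\sigma_3\geq-2mN,\qquad \sigma_3^2\leq m^2N.
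\]
In particular $2|\sigma_3R|\leq m(N+R^2)\leq m(4N+m)$. We get the contradiction
\[
 \Phi\geq4G^2-9mG-2m^2+N(G-16m)>0.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:vamos}
The matroid $V(\cS)$ has the weak half-plane property if and only if $\cS$ is empty, a single vertex, or a pair of antipodal vertices.
\end{thm}

\begin{proof}
Let $f_{b,\epsilon}$ be a stable polynomial for $V(\cS)$. Suppose that $\cS$ contains two distinct vertices that are not antipodal. At their midpoint some but not all $p_i$ vanish. The three pairs in \eqref{eq:nec} form a connected graph, so one of them has $p_i=0$ and $p_j\neq0$ there. By Proposition~\ref{prop:nec}, the function $b+\epsilon p_ip_j$ vanishes at the midpoint, while its derivative in $\lambda_i$ is $\pm\epsilon\alpha_ip_j\neq0$. This contradicts \eqref{eq:nec}.

Conversely, $V(\emptyset)$ has the half-plane property by \cite{WW}. In the other two cases we choose a sum of squares $b$ with all $\alpha_i=1$ whose zeros among the vertices are $\cS$. Below, sums without a stated range run over indices or pairs in $\{2,3,4\}$. Put
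\[
 \Theta=(Z-q)^2+\beta,\qquad Q=\sum(\lambda_i-\lambda_j)^2,\qquad r_{ij}=\lambda_i\lambda_j-\tfrac12(\lambda_i+\lambda_j).
\]
We have
\begin{equation}\label{eq:pp}
 p_ip_j=r_{ij}^2-\tfrac14(\lambda_i-\lambda_j)^2\geq-\tfrac14Q,\qquad R^2\leq2(Z-q)^2+2(q-\sigma_1)^2.
\end{equation}

For $\cS=\{0000\}$ take $b=\lambda_1^2+\dots+\lambda_4^2$. Then $\mu=0$ and $\beta=\sum\lambda_i^2$, and $q-\sigma_1=-\sum\lambda_i$. Hence both $Q$ and $(q-\sigma_1)^2$ are at most $3\beta$.

For $\cS=\{0000,1111\}$ take $b=\frac13\sum_{1\leq i<j\leq4}(\lambda_i-\lambda_j)^2$. Then $\mu=\frac13\sum\lambda_i$ and $\beta=\frac49Q$, and $q-\sigma_1=\frac23\sum r_{ij}$. Hence
\[
 (q-\sigma_1)^2\leq\tfrac43\sum r_{ij}^2=\tfrac43\sigma_2+\tfrac13Q.
\]

In both cases \eqref{eq:pp} shows that Lemma~\ref{lem:bound} applies with $m=6\Theta$. So $G\leq96\Theta$, and \eqref{eq:delta} is nonnegative for $\epsilon=1/96$. The derivative $\partial_{y_1}f_{b,\epsilon}=\partial_{y_1}f_{b,0}$ is stable by Example~\ref{ex:spike}. It is irreducible because it is multiaffine and $V(\cS)/y_1$ is connected. By Lemma~\ref{lem:suff} the polynomial $f_{b,1/96}$ is stable.
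\end{proof}

\section{Six further matroids}\label{sec:six}
We label $P_8$ as in \cite{KSe}, so that its circuit-hyperplanes are
\[
 1238,\ 1247,\ 1346,\ 2345,\ 1567,\ 2568,\ 3578,\ 4678,\ 1458,\ 2367.
\]
Relaxing $4678$ gives $P_1$. Relaxing in addition $1458$, or $2367$, or both, gives $P_2'$, $P_2''$ and $P_3$ respectively. The permutation $(14)(58)(2637)$ is an isomorphism from $(P_2')^*$ to $P_2''$. The matroid $L_8$ of the M\"obius configuration has eight circuit-hyperplanes, which are equivalent under automorphisms. Relaxing one of them gives $L_8'$. Finally, let $Y_8$ be the sparse paving matroid with circuit-hyperplanes
\[
 1234,\ 5678,\ 1256,\ 3456,\ 1367,\ 2467,\ 1478,\ 2378.
\]

It is known that $P_3$ and $L_8'$ are representable over skew fields, see \cite{BBFP,Gl}. We include the short argument for the quaternions.

\begin{prop}\label{prop:quat}
The matroids $P_3$ and $L_8'$ are representable over $\HH$.
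\end{prop}

\begin{proof}
Consider the columns of $(I\,|\,A)$, with scalars acting on the right, where $A$ is
\[
 \begin{pmatrix}0&1&1&1\\1&0&a&ta\\1&c&0&(1-t)c\\1&tc&(1-t)a&0\end{pmatrix}
 \qquad\text{or}\qquad
 \begin{pmatrix}0&1&1&1\\1&0&a&b\\1&-a&0&d\\1&-b&-d&0\end{pmatrix}.
\]
The first matrix gives $P_8$ for $(a,c,t)=(1,1,\frac12)$. For nearby quaternions, bases remain bases and the first seven circuit-hyperplanes remain dependent. The last three are dependent if and only if $a^{-1}ta=c^{-1}tc$, $ta=(1-t)c$ and $tc=(1-t)a$ respectively. So a generic nearby triple gives $P_3$.

For generic real $a,b,d$, the only vanishing minors of the second matrix are the eight principal minors of odd order, and we get $L_8$. Seven of these submatrices are singular for all quaternions. The one that omits the first row and column is singular only if $ba^{-1}d=da^{-1}b$. So a generic nearby triple gives $L_8'$.
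\end{proof}

For $P_1$ the next statement is due to \cite{KSa}, where it is proved with a computer.

\begin{prop}\label{prop:P}
The matroids $P_1$, $P_2'$ and $P_2''$ do not have the weak half-plane property.
\end{prop}

\begin{proof}
By duality it suffices to consider a stable polynomial for $P_1$ or $P_2''$. We use Lemma~\ref{lem:prod} repeatedly. Applied to $1247$, $1346$ and $1458$, it lets us rescale so that $[14uv]=1$ whenever $u,v$ come from two different pairs among $27,36,58$. Then the coefficients
\begin{align*}
 \alpha_1&=[127j],&\alpha_2&=[136j],&\alpha_3&=[158j],\\
 \beta_1&=[427j],&\beta_2&=[436j],&\beta_3&=[458j]
\end{align*}
do not depend on the choice of $j$ in the two other pairs. From $1238$, $1567$ and $2345$ we get
\[
 [123j]=[128j]=[138j],\quad [156j]=[157j]=[167j],\quad [234j]=[245j]=[345j]
\]
for $j$ outside the respective set. In particular
\begin{align*}
 [1378]=[1256]&=\alpha_1,&[1268]=[1357]&=\alpha_2,&[1235]=[1678]&=\alpha_3,\\
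 [3457]&=\beta_1,&[2456]&=\beta_2,&[2348]&=\beta_3.
\end{align*}
The ratio $[J4]/[J1]$ is constant on the triples $J$ in $2568$, and on those in $3578$. Thus
\[
 \frac{\beta_3}{\alpha_3}=\frac{\beta_2}{\alpha_1}=\frac{[2468]}{\alpha_2},\qquad
 \frac{\beta_3}{\alpha_3}=\frac{\beta_1}{\alpha_2}=\frac{[3478]}{\alpha_1},
\]
so that $[2468]=\beta_1$ and $[3478]=\beta_2$. Since $[158j]$ is constant, the same two circuit-hyperplanes give $[5678]=[2578]=[2358]$. From $1567$ we get $[5678]=\alpha_3[4567]$, and from $2345$ we get $[2358]=\alpha_3\beta_3$. Hence $[4567]=\beta_3$.

Now contract $4$ and apply Lemma~\ref{lem:three} to the lines $127$, $136$, $158$. This gives
\[
 [2468]+[3478]+[4567]=[3457]+[2456]+[2348]+[4678].
\]
So $[4678]=0$, although $4678$ is a basis.
\end{proof}

\begin{prop}\label{prop:Y}
The matroid $Y_8$ does not have the weak half-plane property.
\end{prop}

\begin{proof}
Given a stable polynomial, Lemma~\ref{lem:prod} lets us assume $[67uv]=1$ for $u\in\{1,3\}$ and $v\in\{2,4\}$. For a pair $J\subseteq\{5,6,7,8\}$ put
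\[
 \delta(J)=[J12]+[J34]-[J14]-[J23].
\]
Lemma~\ref{lem:three} for the lines $713$, $724$, $758$ of $Y_8/6$ shows that $\delta(68)$ is a positive multiple of $\delta(56)$. For the lines $813$, $824$, $867$ of $Y_8^*/5$ it shows that $\delta(68)$ is a positive multiple of $\delta(78)$. But $\delta(56)<0<\delta(78)$.
\end{proof}

\section{Lifting to characteristic zero}\label{sec:lift}
In this section we deal with matroids that are representable over some field.

\begin{thm}\label{thm:lift}
Let $M$ be a matroid on at most $8$ elements that is representable over some field and has no minor $F_7$ or $F_7^*$. Then $M$ is representable over $\CC$ or is one of $T_8$, $Y_8$, $Z_8$.
\end{thm}

We may assume that $M$ is represented over the algebraic closure $K$ of some $\mathbb{F}_p$. Let $\mathcal{O}\subseteq\CC$ be the localization of the ring of algebraic integers at a maximal ideal over $p$. Its residue field is $K$. A representation \emph{lifts} if it is the reduction of a matrix over $\mathcal{O}$ in which all non-bases are dependent. Such a matrix represents $M$ over $\CC$. Roots of monic integer polynomials lift from $K$ to $\mathcal{O}$. So do solutions of linear equations over $\mathcal{O}$ that are independent over $K$.

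A line is \emph{long} if it has at least three points. Removing elements that lie on few lines or planes is a standard reduction, see for example \cite{CL}.

\begin{lem}\label{lem:reduce}
Every representation of a simple matroid of rank $3$ on at most $7$ elements other than $F_7$ lifts. Theorem~\ref{thm:lift} holds unless $M$ is sparse paving of rank $4$ on $8$ elements.
\end{lem}

\begin{proof}
A point on at most two long lines can be lifted once the other points have been lifted. Suppose that each of at most $8$ points lies on at least three long lines. A line with at least four points would need eight pairs of points off it, which is impossible. So the points form the unique configuration $7_3$ or $8_3$ \cite[\S16]{HC}. These are $F_7$ and $AG(2,3)\setminus e$, and the latter is representable over $\CC$. By induction we obtain the first claim, and Theorem~\ref{thm:lift} for rank or corank at most $3$.

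Let $M$ have rank $4$ on $8$ elements. We may assume that $M$ is $3$-connected, since otherwise it is a direct sum or $2$-sum of proper minors. If $M$ is not sparse paving, then up to duality it has an independent triad $D$. So $M$ arises by a $\Delta$--$Y$ exchange on $D$ from a matroid $N$ of rank $3$ that is representable over the same fields \cite[\S11.5]{Ox}. If $N$ is not representable over $\CC$, then $N\setminus x\cong F_7$ for some $x$. In this case $M/x\cong F_7$ if $x\in D$, and $M\setminus x\cong F_7^*$ if $x\notin D$.
\end{proof}

From now on $M$ is as in Theorem~\ref{thm:lift} and sparse paving of rank $4$ on $8$ elements. We call its circuit-hyperplanes \emph{blocks}. A \emph{pencil} consists of three blocks with two common elements. The next three lemmas complete the proof of the theorem.

\begin{lem}
If $M$ is a spike, then it is representable over $\CC$ or is $T_8$ or $Z_8$.
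\end{lem}

\begin{proof}
The four lines spanned by the legs are concurrent. So the representation has the form in Example~\ref{ex:spike}, and $\cS$ is the set of vertices where $z$ vanishes. We may assume $0000\in\cS$. The function $z$ lifts if $\cS$ has the same rank over $K$ and over $\QQ$, so suppose that the ranks differ.

A determinant with entries $0$ and $1$ has absolute value at most $2$ in order at most three, and at most $3$ in order four. For odd $p$ it follows that $p=3$ and that $\cS$ has rank three over $K$. Thus $z$ is proportional to a function over $\mathbb{F}_3$. After reflecting the cube, $\cS$ consists of the vertices whose weight lies in a given class modulo $3$. The classes $0$ and $1$ give $T_8$, and the class $2$ gives a spike representable over $\RR$.

For $p=2$ the set $\cS$ is a binary linear code without words of weight one. The ranks agree if its dimension is at most one or if it is spanned by $1100$ and $0011$. If it contains $1100$ and $1010$, then $M/x_4\cong F_7$. Up to permuting coordinates, the only other code is the one that defines $Z_8$.
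\end{proof}

\begin{lem}
If $M$ has no pencil, then it is representable over $\CC$.
\end{lem}

\begin{proof}
The blocks through an element $x$ give three-point lines on the seven points of $M/x$, at most two through each point. So there are at most four of them. Among any three of them two share an element, so no three are concurrent in the representation. If $x$ lies in at most three blocks, their equations are therefore independent. We can then lift $M\setminus x$ by Lemma~\ref{lem:reduce} and duality, and afterwards lift $x$.

So assume that every element lies in four blocks. There are $8$ blocks and $62$ bases. Call a basis and a block \emph{neighbors} if they share three elements. A basis has at most four neighbors. Let $S_j$ count the pairs consisting of a basis and a set of $j$ of its neighbors, so $S_1=128$. In $M/x$ there are $k_x\in\{5,6\}$ pairs of intersecting lines and $2k_x-8$ triangles of lines. Two blocks have four common neighbors if they share two elements, and none otherwise. Hence $S_2=2\sum_xk_x$. The vertices of a triangle together with $x$ form a common neighbor of three blocks, so $S_3\geq2\sum_xk_x-64$. Inclusion--exclusion gives
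\[
 62\geq S_1-S_2+S_3-S_4\geq64-S_4.
\]
Thus some basis $B$ has four neighbors. We may assume that the representation is $(I\,|\,A)$ with
\[
 A=\begin{pmatrix}0&1&1&1\\1&0&a&b\\1&c&0&d\\1&e&f&0\end{pmatrix},\qquad abcdef\neq0.
\]
Each element of $B$ lies in exactly one of the four other blocks. None of these is $E\setminus B$, since the remaining three would then contain two elements of $B$ each. So each contains exactly one element of $B$. These blocks correspond to the minors of $A$ that omit row $i$ and column $\pi(i)$, for a permutation $\pi$. Up to conjugation there are five cases, the classical pairs of mutually inscribed tetrahedra (see \cite{Gl}). Expanding the minors gives the following equivalent conditions.
\[
\begin{array}{|c|l|}
\hline
\pi&\text{Conditions}\\ \hline
\mathrm{id}&c=-a,\ \ e=-b,\ \ f=-d\\
(23)&c=-a,\ \ e=-a-d,\ \ f=a-b,\ \ (b+d)(a-b+d)=0\\
(234)&b=a+d,\ \ c=d+e,\ \ f=a+e,\ \ (a+d+e)(a^{-1}+d^{-1}+e^{-1})=0\\
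(14)(23)&e=c-d,\ \ f=a-b,\ \ b/a+d/c=1\\
(1234)&c=d+e,\ \ f=a+e,\ \ b=ae/c,\ \ (a-d)(a+d+e)=0\\ \hline
\end{array}
\]
Once a vanishing factor is chosen, the conditions express some entries in terms of the others, which we lift arbitrarily.
\end{proof}

\begin{lem}
If $M$ has a pencil and is not a spike, then it is representable over $\CC$ or is $Y_8$.
\end{lem}

\begin{proof}
Let the pencil consist of the blocks $\{g,g'\}\cup E_i$ with $E_i=\{x_i,y_i\}$, $i=1,2,3$. We may assume that $g,g'$ span $K^2\times0$, and that $x_i=(t_i,n_i)$ and $y_i=(t_i+v_i,n_i)$, where $n_1,n_2$ are the unit vectors of $K^2$ and $n_3=-n_1-n_2$. For $T\in\{0,1\}^3$ put $z(T)=\sum_i(t_i+T_iv_i)\in K^2$. All $v_i$ and $z(T)$ are nonzero. Writing $\parallel$ for linear dependence, the further blocks are:
\begin{itemize}
\item $E_i\cup E_j$ if $v_i\parallel v_j$;
\item $T\cup T'$ if $TT'$ is an edge of the cube with $z(T)\parallel z(T')$, which we call \emph{special};
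\item $T\cup\{g\}$ for $T\in\cS=\{T:z(T)\parallel g\}$, and likewise $T\cup\{g'\}$ for $T\in\cS'$.
\end{itemize}
The sets $\cS$ and $\cS'$ are disjoint. Neither contains two adjacent vertices or an end of a special edge. Each has at most three members, since $M$ has no minor $F_7$. Two special edges do not lie in a common face. It suffices to lift $z$ so that the first two kinds of blocks survive and the vectors $z(T)$ stay parallel within $\cS$ and within $\cS'$. As $M$ is not a spike, at most one pair of the $v_i$ is parallel.

\emph{Case 1: no $v_i\parallel v_j$, and at most one special edge.} Take $g,g'$ as unit vectors. The two coordinates of $z$ are affine functions that have to vanish on $\cS'$ and $\cS$ respectively. Any three vertices are affinely independent, so $z$ lifts if no edge is special. Otherwise let $z(001)=\rho z(000)$, where $\rho\neq0,1$. Both functions must then also vanish at $(0,0,1/(1-\rho))$. Projecting along the third axis shows that this point and two members of $\cS$ are affinely independent. So if $|\cS|\leq2$, the corresponding function lifts for every lift of $\rho$.

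If $|\cS|=3$, then $\cS$ consists of the vertices adjacent to $T_0=110$ or $T_0=111$. The function is a multiple of $\operatorname{dist}(T,T_0)-1$, and it lifts with $\rho=2$ or $\rho=\frac12$. The same applies to $\cS'$. Both sets cannot have three members, since then $v_1=v_2$.

\emph{Case 2: no $v_i\parallel v_j$, and at least two special edges.} Suppose first that two of them are opposite, say $00*$ and $11*$. There is no other special edge. We can write $v_3=(0,1)$, $z(000)=(0,r)$, $z(010)=(1,s)$ and $z(100)=(-1,t)$. Each remaining condition says that $s+t$ equals $0$, $-1$ or $-2$. Two different conditions can hold only if $p=2$ and $s=t$, but then $v_1=v_2$. So $z$ lifts.

Otherwise we may assume that $00*$ and $1{*}1$ are special. In the basis $v_2,v_3$ we have $z(000)=(0,s)$ and $z(101)=(t,0)$. The four other vertices give
\[
 (1,s),\quad(1,s+1),\quad(t,-1),\quad(t+1,-1).
\]
Each remaining condition has the form $(s+i)(t+j)=-1$ with $i,j\in\{0,1\}$, and different conditions involve disjoint pairs of vertices. A single condition lifts. Two conditions amount to $t=-1-s$ and $s^2+s=1$, or to $t=s$ and $s^2+s=-1$. These lift as well.

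\emph{Case 3: $v_1\parallel v_2$.} In suitable coordinates $z(T)=(\xi(T_1,T_2),\rho^{T_3})$, where $\rho\neq0,1$ and $\xi$ is affine with nonzero slopes. The special edges lie over the zeros of $\xi$ on $\{0,1\}^2$. It suffices to lift $\xi$ and $\rho$ while keeping these zeros, the coincidences among the four values of $\xi$, and at most two relations $w'=\rho w$ between nonzero values, one for each of $\cS$ and $\cS'$.

Suppose that $\xi$ takes four or three distinct values. They satisfy a single linear equation, with coefficients $1,1,-1,-1$ or, for $p\neq2$ only, $1,1,-2$. If some nonzero value occurs in no relation, we lift the others and solve for it. Here we take $\rho=-1$ if the relations are $w'=\rho w$ and $w=\rho w'$. The remaining possibilities are these.
\[
\begin{array}{|c|c|}
\hline
\text{Distinct values}&\text{Linear equation}\\ \hline
w,\ \rho w,\ w',\ \rho w'&(1\pm\rho)(w\pm w')=0\\
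0,\ w,\ \rho w,\ \rho^2w&\rho^2\pm\rho\pm1=0\\
w,\ \rho w,\ \rho^2w&\rho=-2\text{ or }\rho=-\frac12\\
0,\ w,\ \rho w&\rho=-1,\ \rho=2\text{ or }\rho=\frac12\\ \hline
\end{array}
\]
All of them lift, except when the equation in the last row requires $\rho=2^{\pm1}$ and a second relation requires $\rho=-1$. Then, up to symmetry, $\cS=\{010,100,111\}$ and $\cS'=\{011,101,110\}$. But then $M$ is a spike with legs $gx_3$, $g'y_3$, $x_1y_2$, $y_1x_2$.

If $\xi$ takes only two values, then $p=2$. The three diagonal points of the quadrangle $E_1\cup E_2$ lie in the plane of $\{g,g'\}\cup E_3$. Join two elements of $\{g,g'\}\cup E_3$ if their line passes through a diagonal point, and color the edge by this point. This is a proper edge coloring of a graph $\Gamma$. Each edge forms blocks with two opposite sides of the quadrangle, and these are all blocks other than $E_1\cup E_2$ and its complement. The edge $gg'$ has one color, and the other two colors correspond to the values of $\xi$. If one of these colors is not used, we need not keep the coincidence at that value, and $z$ lifts.

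So let all three colors occur. A triangle in $\Gamma$ gives a minor $F_7^*$, and a vertex of degree three gives a minor $F_7$. If $\Gamma$ is a $4$-cycle, then two opposite edges have the same color and $M$ is a spike. Hence $\Gamma$ is a path with three edges, and $M\cong Y_8$.
\end{proof}

\section{Classification of matroids on eight elements}\label{sec:main}

\begin{thm}[Mayhew--Royle \cite{MR}]\label{thm:MR}
Up to isomorphism, exactly $44$ matroids on at most $8$ elements are not representable over any field. They are the $39$ V\'amos-like matroids and $P_1$, $P_2'$, $P_2''$, $P_3$, $L_8'$.
\end{thm}

\begin{lem}\label{lem:count}
Exactly nine of the $39$ V\'amos-like matroids have a minor $F_7$ or $F_7^*$.
\end{lem}

\begin{proof}
Let $M$ be sparse paving with $M/e=F_7$. Its blocks that avoid $e$ are the complements of the members of an arbitrary set $\mathcal{L}$ of lines of $F_7$. In $V(\cS)$ an element in seven blocks must lie in $E_1$ or $E_2$. So $M$ is V\'amos-like if and only if some point of $F_7$ lies on exactly two members of $\mathcal{L}$. Up to symmetry there are six such sets, of sizes $2,3,4,4,5,6$. Here $M$ has a minor $F_7^*$ if and only if $\mathcal{L}$ contains three concurrent lines. This holds for the sizes $5$ and $6$ and for exactly one set of size $4$. Thus six V\'amos-like matroids have a minor $F_7$, and three have both minors. The class is closed under duality, so the total is $6+6-3$.
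\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
For a matroid $M$ on at most $8$ elements the following are equivalent:
\begin{enumerate}
\item $M$ has the weak half-plane property.
\item $M$ is representable over $\HH$, or is isomorphic to $V(\emptyset)$, $V(\{0000\})$ or $V(\{0000,1111\})$.
\item $M$ has none of the following $35$ matroids as a minor: $F_7$, $F_7^*$, $P_1$, $P_2'$, $P_2''$, $T_8$, $Y_8$, $Z_8$, and the $27$ V\'amos-like matroids without a minor $F_7$ or $F_7^*$ that are not listed in (2).
\end{enumerate}
Each of these $35$ matroids is an excluded minor for the weak half-plane property.
\end{thm}

\begin{proof}
Theorems~\ref{thm:quat} and \ref{thm:vamos} show that (2) implies (1). Example~\ref{ex:fano}, Corollary~\ref{cor:spike}, Theorem~\ref{thm:vamos} and Propositions~\ref{prop:P} and \ref{prop:Y} show that (1) implies (3). Assume (3). If $M$ is representable over a field, then it is representable over $\CC$ by Theorem~\ref{thm:lift}. Otherwise Theorem~\ref{thm:MR} leaves only $P_3$, $L_8'$ and the three matroids in (2). So (2) follows from Proposition~\ref{prop:quat}.

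The number $27=39-9-3$ comes from Lemma~\ref{lem:count}. The matroids $T_8$, $Z_8$, $Y_8$ have $11$, $10$, $8$ blocks. They do not occur in Theorem~\ref{thm:MR}: the first two are representable in characteristic $3$ and $2$, and no matroid in that list has eight blocks with exactly one complementary pair, as $Y_8$ does. So the $35$ matroids are distinct. In the six named matroids on $8$ elements, no element lies in seven blocks or avoids seven blocks. Hence none of the $35$ has $F_7$ or $F_7^*$ as a proper minor, and all are minimal.
\end{proof}

\begin{table}[ht]
\[
\begin{array}{|l|c|}
\hline
\textbf{Property}&\textbf{Count}\\ \hline
\text{Representable over }\HH&2\\ \hline
\text{Weak half-plane property, not representable over }\HH&3\\ \hline
\text{No weak half-plane property}&33\\ \hline
\end{array}
\]
\caption{The matroids on $8$ elements that have no minor $F_7$ or $F_7^*$ and are not representable over $\CC$.}
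\end{table}

It follows that almost all obstructions found in \cite{KSe} disappear when the coefficients are allowed to vary.

\begin{cor}
Of the $32$ excluded minors for the half-plane property on at most $8$ elements, all except $F_7$ and $F_7^*$ have the weak half-plane property.
\end{cor}

\begin{proof}
None of them is V\'amos-like \cite[\S5.1]{KSe}. The basis generating polynomials of $P_1/4$, $P_2''/4$, $Y_8/6$, $T_8/y_4$ and $Z_8/y_4$ violate Lemma~\ref{lem:three}. So none of $P_1$, $P_2'$, $P_2''$, $T_8$, $Y_8$, $Z_8$ is an excluded minor for the half-plane property, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Matroids of rank three on nine elements}\label{sec:nine}
For $0\leq k\leq3$ let $A_k$ be the relaxation of $AG(2,3)$ that keeps $3$, $3$, $2$ and $k$ lines from the four parallel classes. The non-Pappus matroid $A_0$ is representable over $\HH$, see \cite{AB}. The ternary Reid geometry $R_9$ does not have the weak half-plane property \cite{BG}. Let $W_9$ be the matroid of rank $3$ with long lines
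\[
 789,\quad 713,\ 746,\ 725,\quad 835,\ 826,\ 814,\quad 915,\ 924,\ 936.
\]

\begin{prop}\label{prop:nine}
The matroids $A_1$, $A_2$, $A_3$ and $W_9$ do not have the weak half-plane property.
\end{prop}

\begin{proof}
For $k\geq1$ we can label $A_k$ so that $159$ is a basis and
\[
 123,\ 456,\ 789,\ 147,\ 258,\ 369,\ 267,\ 348,\ 357
\]
are lines. Consider a stable polynomial and use Lemma~\ref{lem:prod} as before. Rescale so that $[3uv]=1$ for $u,v$ from different pairs among $12,57,69$, and so that $[34v]=[38v]$. The last coefficient takes values $a,b,c$ on these three pairs. Put $\alpha=[12j]$, $\beta=[57j]$ and $\gamma=[69j]$ for $j$ in one of the two other pairs. The line $267$ gives $[167]=\alpha$, $[256]=\beta$ and $[279]=\gamma$. The lines $258$, $789$, $147$, $456$ give
\begin{align*}
 [278]&=a\beta=b\gamma,&[289]&=a[259]=c\gamma,&[478]&=b[479]=b^2[179],\\
 [467]&=b\alpha=c\beta,&[146]&=c[156]=a\alpha,&[458]&=b[568]=b^2\beta,
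\end{align*}
and $348$ gives $[478]=[458]$. Hence $[259]=\alpha$, $[179]=\beta$ and $[156]=\gamma$. Lemma~\ref{lem:three} for the lines $312$, $357$, $369$ now gives $[159]=0$, a contradiction.

For $W_9$ rescale so that $[78j]=[79j]=[89j]=1$ for $j\leq6$. If $uij$ is a line with $u\geq7$ and $i,j\leq6$, then $[uiv]=[ujv]$ for all $v$ off this line. Moreover
\[
 \alpha=[813]=[913],\qquad\beta=[846]=[946],\qquad\gamma=[825]=[925].
\]
Lemma~\ref{lem:three} for $789$, $713$, $725$ reads $\beta-\alpha-\gamma=\alpha+\gamma-\beta$. For $789$, $746$, $725$ it reads $\beta+\gamma-\alpha=\alpha-\beta-\gamma$. Thus $\gamma=0$, a contradiction.
\end{proof}

Let $N$ be a simple matroid of rank at most $3$ on $n$ elements that is representable over $\CC$. Let $d(N)$ be the dimension of its variety of realizations in $(\mathbb{P}^2)^n$. Counting equations gives $d(N)\geq d_0(N):=2n-\sum_L(|L|-2)$, where $L$ runs over the long lines.

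\begin{lem}\label{lem:cores}
Let $M$ be simple of rank $3$ on $9$ elements, with every point on at least three long lines. Then $M$ is $A_3$, $R_9$ or $W_9$, or it is representable over $\CC$. In the last case $d(M)=d_0(M)$, unless $M$ is the Pappus matroid, the Pappus matroid with one more line, or $AG(2,3)$.
\end{lem}

\begin{proof}
Suppose that a line $L$ has at least four points. The further long lines through each of them cover at least two pairs off $L$. So $|L|=4$, and there are ten pairs off $L$. If a second long line meeting $L$ has four points, all ten pairs are used and $M\cong R_9$. Otherwise the points of $L$ give four disjoint matchings of size two in $K_5$. By the hypothesis the two remaining edges are disjoint. Such a partition of $K_5$ is unique. So $M$ is the Perles configuration, a regular pentagon with four of its five directions at infinity. In every realization with $L$ at infinity the pentagon is affinely regular, so $d=d_0=8$.

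Now let all long lines have three points. The pairs on no long line form a disjoint union of cycles with $0$, $3$, $6$ or $9$ edges in total. If all cycles are triangles, adding them as lines gives the unique Steiner triple system on nine points. Then $M$ is $A_3$ or one of the three matroids at the end of the statement. These three are representable over $\CC$; the second is a regular hexagon with the directions of its sides.

Suppose that the pairs form a hexagon on $1,\dots,6$. The other pairs of these points form a prism. If $789$ is a line, then $7,8,9$ define the unique proper $3$-edge-coloring of the prism, and $M\cong W_9$. Otherwise the lines through $7,8,9$ cover six edges of the prism, and the other three form a line. Up to relabeling, the lines are
\[
 135,\ 783,\ 895,\ 791,\ 746,\ 725,\ 826,\ 814,\ 924,\ 936.
\]
Take $7,8,9$ as the unit vectors and $135$ as the line of coordinate sum zero. Then $2,4,6$ are $(a,1,-1)$, $(-1,b,1)$, $(1,-1,c)$ with $ab=bc=ca=-1$. This gives two realizations $a=b=c=\pm\sqrt{-1}$, so $d=d_0=8$.

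In the remaining case $M$ is one of the two configurations $9_3$ other than that of Pappus. Both are realizable over $\RR$ \cite[\S17]{HC}. In each we normalize a triangle to the unit vectors and three points on its sides to $(1,1,0)$, $(0,1,1)$, $(t,0,1)$. The first configuration is $W_9$ with $789$ relaxed. We normalize $1,3,5$ and $7,8,9$. Then $2,4,6$ are $(1,1,a)$, $(b,1,1)$, $(t,c,1)$ with $at=b=c=(1+t)/2$. The second has the lines $\{i,i+1,i+3\}$ modulo $9$. We normalize $0,3,6$ and $1,4,7$. Then $2$ is $(1,1+s,s)$ with $ts^2=s+1$, and it determines $5$ and $8$. In both cases $d=d_0=9$.
\end{proof}

\begin{thm}\label{thm:nine}
A matroid of rank $3$ on $9$ elements has the weak half-plane property if and only if it is representable over $\HH$. The excluded minors of rank $3$ on $9$ elements are exactly $A_1$, $A_2$, $A_3$, $R_9$ and $W_9$.
\end{thm}

\begin{proof}
By Theorems~\ref{thm:lift} and \ref{thm:MR}, a matroid of rank at most $3$ on at most $8$ elements without a restriction $F_7$ is representable over $\CC$. The five matroids have no such restriction, so they are excluded minors by Proposition~\ref{prop:nine} and \cite{BG}. It remains to consider a simple matroid $M$ of rank $3$ on $9$ elements that has no restriction $F_7$ and is not representable over $\CC$. We show that $M$ is $A_0$ or one of the five.

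Deleting a point on $k\leq2$ long lines lowers $d_0$ by $2-k$, and it lowers $d$ by at most $2-k$. The matroid $AG(2,3)\setminus e$ has two realizations up to projective equivalence, so it has $d=d_0$. By the induction in Lemma~\ref{lem:reduce}, the only matroids on at most $9$ elements that can have $d>d_0$ are therefore the three at the end of Lemma~\ref{lem:cores}.

By Lemma~\ref{lem:cores} we may assume that some point $x$ of $M$ lies on at most two long lines. It lies on exactly two, since otherwise it could be added generically to a realization of $M\setminus x$. Take a generic realization of $M\setminus x$ in a component of maximal dimension, and add the intersection point of the two lines. We get a simple matroid $M'\neq M$ in which $x$ lies on further long lines. Then
\[
 d(M')=d(M\setminus x)\geq d_0(M\setminus x)>d_0(M').
\]
If $M'$ is the Pappus matroid, then $M\cong A_0$. If $M'$ is $AG(2,3)$, then $M\cong A_2$. Otherwise $M'$ is the Pappus matroid with one more line $L$. Pappus configurations form an irreducible family of dimension $10$ whose generic member has no further line, so $d(M')\leq9$. If $x\in L$, then $M\setminus x$ is a deletion of the Pappus matroid and $d(M\setminus x)\geq10$, a contradiction. Hence $x\notin L$ and $M\cong A_1$.
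\end{proof}

\end{document}
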